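\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Which Quantum Systems in One Dimension Are Level Dynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The inverse-square gas of Calogero and Sutherland \cite{cs} is solvable at every coupling $\lambda$, but its best known link with disordered systems involves only three couplings. Fowler's review \cite{fowler} closes with this link, found by Simons, Lee and Altshuler \cite{sla}. For $2\lambda=1,2,4$, the energy levels of a disordered system respond to a perturbation as the particles of the gas evolve, with the square of the perturbation strength serving as imaginary time. I shall take up just one of the questions this raises: which many-body systems can be represented in this way? For finitely many particles, and with no limit on the number of independent perturbations, a complete answer can be given.

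What is known already? Narayan and Shastry \cite{ns} derived the correspondence for Gaussian matrices from Dyson's Brownian motion \cite{dyson}. Beenakker and Rejaei \cite{br} took Brownian motion in a general confining potential as a model of level motion, and extended it to several parameters. Since then the dynamical correlations of the gas have been found at all rational couplings \cite{ha}, and matrix models beyond Dyson's three values have been built, both static \cite{de} and diffusive \cite{ag,hp,him,mundo}. The diffusive models evolve in the Brownian time, and do not give levels that depend smoothly on a perturbation. Bakry and Zani \cite{bz} and Li \cite{li} found which couplings arise from Brownian matrices over Clifford algebras and the octonions. The nearest thing I know to a converse is the classification of isoparametric submanifolds \cite{terng,thorbergsson}, which restricts the couplings once a suitable foliation of a finite-dimensional Euclidean space is given.

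Here no matrices, geometry or Gaussian distributions are assumed. We start from any smooth many-body interaction added to an inverse-square core, and ask only that some random family of spectra reproduce its two-time correlations. This forces the system to be the Calogero or the Sutherland model, so that integrability is a {\it consequence} of the correspondence. For four or more particles it also forces $2\lambda=1,2$ or $4$. Every other coupling is excluded by a finite number of parameters that does not depend on the number of particles or on the smooth interaction.

\section{Quick review of level dynamics}

The simplest example is a Gaussian field of real symmetric matrices $h(u)$, $u\in\R^d$, with covariance proportional to $e^{-|u-v|^2/2}$. The pair $h(u),h(v)$ is distributed like a matrix Ornstein--Uhlenbeck process at two times separated by $|u-v|^2$. The two spectra are therefore distributed like two snapshots of the Calogero gas with $2\lambda=1$, and this holds for every $d$.

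To generalize it, put $N\ge2$ particles on the line, with $s(x)=x$, or on a ring of circumference $2\pi$, with $s(x)=2\sin(x/2)$. Take the normalized ground state and the Hamiltonian to be
\begin{equation}
\psi=e^{-U/2}\prod_{i<j}|s(x_i-x_j)|^{\lambda},\qquad H=-\frac12\Delta+\frac{\Delta\psi}{2\psi},
\end{equation}
where $\lambda>0$ and $U$ is {\it any} smooth symmetric function for which $\psi$ is normalizable. Constant $U$ on the ring gives the Sutherland model. Quadratic $U$ on the line gives the Calogero model, with a center-of-mass frequency that may be chosen separately. Write $\beta=2\lambda$ and $\pi=\psi^2dx$. Then $\psi^{-1}H\psi=-L/2$, where
\begin{equation}
L=\Delta+\beta\sum_{i<j}\frac{s'(x_i-x_j)}{s(x_i-x_j)}(\partial_i-\partial_j)-\nabla U\cdot\nabla .
\end{equation}
By test functions we mean real, smooth, symmetric functions of compact support. They form an algebra which $L$ preserves, and we use the Friedrichs extension of $L$ in $L^2(\pi)$.

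A {\it mirror with $d$ parameters} is a family $X(u)$, $u\in\R^d$, of random unordered $N$-tuples such that
\begin{equation}\label{mirror}
\E\,f(X(u))\,g(X(v))=\langle\psi|f\,e^{-|u-v|^2H}g|\psi\rangle=\langle f,e^{|u-v|^2L/2}g\rangle
\end{equation}
for all test functions $f,g$. Nothing is required of three or more parameter values taken together. Restricting $u$ to a subspace gives a mirror with fewer parameters.

Call $(N,\beta)$ {\it admissible} if $\beta\in\{1,2,4\}$, or if $N=3$ and $\beta=8$, or if $N=2$ and $\beta$ is a positive integer.

\medskip\noindent{\bf Theorem 1.} {\it The system has a mirror for every $d$ if and only if $(N,\beta)$ is admissible and $U$ is quadratic on the line, or constant on the ring.}

\medskip\noindent{\bf Theorem 2.} {\it For each $\beta>0$ there is a finite $d_0(\beta)$, independent of $N$ and $U$, such that no system with inadmissible $(N,\beta)$ has a mirror with $d_0(\beta)$ parameters.}

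\medskip
Section 3 constructs the mirrors from standard ingredients. The converse, which is the new part, occupies the rest of the paper. Section 5 determines $U$, and Section 6 proves Theorem 2, which supplies the restriction on $\beta$ in Theorem 1.

\section{Mirrors on the line and on the ring}

We need the following facts, due to Jordan, von Neumann and Wigner \cite{jnw}; see also \cite[Chs.~III--V]{fk}. A Euclidean Jordan algebra $J$ is a finite-dimensional real commutative algebra with a unit $e$ and an inner product, in which the multiplication operators $M_w$ are symmetric and $[M_w,M_{w^2}]=0$. It has a frame of orthogonal primitive idempotents $c_1,\dots,c_r$ with sum $e$, and it splits as
\begin{equation}\label{peirce}
J=\bigoplus_i\R c_i\oplus\bigoplus_{i<j}J_{ij}.
\end{equation}
Multiplication by $\sum y_ic_i$ acts on these pieces as $y_i$ and $(y_i+y_j)/2$. If no $J_{ij}$ vanishes, the algebra is simple. {\it A simple algebra with $r=N\ge2$ and $\dim J_{ij}=\beta$ exists exactly when $(N,\beta)$ is admissible.}

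Take this algebra. Each $w\in J$ equals $\sum x_ic_i$ for some frame, and the $x_i$ are its eigenvalues. With the norm $|w|^2=\sum x_i^2$, Lebesgue measure gives the eigenvalues the density $\prod|x_i-x_j|^\beta$, and the Laplacian acts on functions of the eigenvalues as $L$ with $U=0$ \cite[Ch.~VI]{fk}.

On the line, a symmetric quadratic $U$ with $\psi$ normalizable has the form
\begin{equation}
U=\frac a2\sum_i(x_i-\bar x)^2+\frac{bN}2(\bar x-c)^2+\text{const},\qquad a,b>0,
\end{equation}
where $\bar x$ is the mean position. Let $h(u)$ be a Gaussian field in $J$ with mean $ce$ and independent orthonormal components. Give it covariance $b^{-1}e^{-b|u-v|^2/2}$ along $e$, and $a^{-1}e^{-a|u-v|^2/2}$ in the directions orthogonal to $e$. Then $h(u),h(v)$ are two snapshots of the stationary diffusion with generator $\frac12(\Delta-\nabla U\cdot\nabla)$ on $J$. This generator agrees with $L/2$ on symmetric polynomials in the eigenvalues. These polynomials are dense and lie in finite-dimensional invariant spaces, so the two semigroups agree. The eigenvalues of $h(u)$ thus form a mirror.

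For the ring we use the compact symmetric space $\Sigma$ of elements $\sum e^{ix_j}c_j$ of the complexified algebra \cite[Ch.~X]{fk}. For $\beta=1,2,4$ it is Dyson's circular ensemble, and in the other cases it is $(U(1)\cdot E_6)/F_4$ or $(S^1\times S^{\beta+1})/\mathbb Z_2$. Its invariant measure induces $\pi$, and the radial part of its Laplacian is the Sutherland operator $L$ \cite{op}. Let $K$ be its connected isometry group. Since $\Sigma$ is locally a circle times an irreducible symmetric space, the Lie algebra of $K$ has an invariant inner product whose Casimir operator acts on $\Sigma$ as the Laplacian.

Take independent standard Brownian motions $W_1,\dots,W_d$ in this Lie algebra, and solve the Stratonovich equation
\begin{equation}
dk_u=k_u\circ dW_u,\qquad W_u=\sum_a u_aW_a,\qquad k_u(0)=1 .
\end{equation}
Let $X(u)$ be the eigenphases of $k_u(1)z$, with $z$ uniform on $\Sigma$ and independent of the noise. The ratio $q=k_vk_u^{-1}$ satisfies
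\begin{equation}
dq=q\circ dB,\qquad dB=\operatorname{Ad}(k_u)\circ d(W_v-W_u).
\end{equation}
The It\^o correction to $B$ is a sum of commutators of basis elements with themselves, so it vanishes. Since $\operatorname{Ad}(k_u)$ is orthogonal, $B$ is a Brownian motion of variance $|u-v|^2$. (This is the usual rotation invariance of Wiener measure.) The point $k_u(1)z$ is uniform and independent of $q$. Comparing the semigroups on trigonometric polynomials, as before, gives (\ref{mirror}). The Sutherland model is therefore mirrored exactly, at finite $N$, by the quasi-energies of a system driven by white noise.

\section{Many parameters and the Laplacian}

We now turn to the converse. When $d$ is large, the Laplacian in parameter space acts on a mirror almost as $L$ does. The reason is the concentration of Gaussian wave vectors that also underlies Schoenberg's theorem on isotropic covariances \cite{schoenberg}. Below, $\|\cdot\|^2$ is the sum of the squares of the components of a tensor.

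\medskip\noindent{\bf Lemma 1.} {\it Given a mirror and $\epsilon>0$, put $\cL=\epsilon^2L$ and $G_f(w)=f(X(\epsilon w/\sqrt d))$. For each test function $f$ this field has a version with smooth sample functions, and
\begin{align}
\E\|\nabla^k\Delta^mG_f(0)\|^2&\le C\,\langle f,(-\cL)^{k+2m}f\rangle,\label{est1}\\
\E\|\nabla^k\Delta^m(\Delta G_f-G_{\cL f})(0)\|^2&\le \frac Cd\,\langle f,(-\cL)^{k+2m+2}f\rangle,\label{est2}
\end{align}
where $C$ depends only on $k$ and $m$.}

\medskip
To see this, let $\mu_{fg}$ be the spectral measure of $-\cL$ between $f$ and $g$. It has all moments, because $\cL$ preserves test functions. With $\xi$ a standard normal vector in $\R^d$, equation (\ref{mirror}) reads
\begin{equation}
\E\,G_f(w)G_g(w')=\int\mu_{fg}(dE)\;\E\exp\left(i\sqrt{E/d}\;\xi\cdot(w-w')\right).
\end{equation}
The covariance is smooth, so $G_f$ has mean square derivatives of all orders, and Sobolev embedding gives a smooth version. In this representation $\cL$ multiplies by $-E$ and $\Delta$ multiplies by $-ER$, where $R=|\xi|^2/d$. The left sides of (\ref{est1}) and (\ref{est2}) are therefore the displayed inner products multiplied by $\E R^{k+2m}$ and $\E R^{k+2m}(R-1)^2$. The first factor is bounded and the second is $O(1/d)$, which proves the lemma.

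Notice that $f\mapsto G_f$ is linear and that $G_{fg}=G_fG_g$. These relations hold almost surely at each point, and hence everywhere by continuity. We shall only use countably many of them at a time.

Consider a sequence of smooth tensor fields $T$, defined near the origins of spaces $\R^{d_j}$. Call it {\it bounded} if $\|\nabla^k\Delta^mT(0)\|$ is bounded in $j$ for each $k,m$, and {\it negligible} if each of these norms tends to zero. Write $T\approx T'$ when $T-T'$ is negligible. Both classes are closed under $\nabla$ and $\Delta$.

By a product of $T$ and $T'$ we mean a tensor product with some indices of $T$ contracted against indices of $T'$. Its norm is at most $\|T\|\,\|T'\|$. By the Leibniz rule, $\nabla^k\Delta^m$ of a product is a sum of products of such derivatives of the factors, and the number of terms does not depend on the dimension. So products of bounded fields are bounded, and a bounded field times a negligible one is negligible. For random fields the same holds with boundedness and convergence in probability.

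Now let $\cL$ be any operator of the form (2), and let $\mathcal B$ be an algebra of test functions, of countable dimension, which $\cL$ preserves. The iterated gradients of Bakry and \'Emery \cite{be} are $\Gamma_0(f,g)=fg$ and
\begin{equation}
2\Gamma_{k+1}(f,g)=\cL\Gamma_k(f,g)-\Gamma_k(\cL f,g)-\Gamma_k(f,\cL g).
\end{equation}
In particular $\Gamma_1(f,g)=\nabla f\cdot\nabla g$.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that for each $j$ we have a random configuration $Y_j$ and a random algebra homomorphism $f\mapsto G_f$ from $\mathcal B$ to germs of smooth functions at $0\in\R^{d_j}$, with $G_f(0)=f(Y_j)$. Suppose that, in probability, each $G_f$ is bounded and $\Delta G_f\approx G_{\cL f}$. Let $y$ be a configuration with $\liminf_j P(Y_j\in O)>0$ for every neighborhood $O$ of $y$. Then we can select a sequence of individual outcomes along which $Y_j\to y$, each $G_f$ is bounded, and
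\begin{gather}
\Delta G_f\approx G_{\cL f},\qquad \langle\nabla^kG_f,\nabla^kG_g\rangle\approx G_{\Gamma_k(f,g)},\label{transfer}\\
\|\nabla^k\Delta^mG_f(0)\|^2\to\Gamma_k(\cL^mf,\cL^mf)(y).\label{norms}
\end{gather}}

The flat Laplacian obeys
\[
2\langle\nabla^{k+1}F,\nabla^{k+1}G\rangle=\Delta\langle\nabla^kF,\nabla^kG\rangle-\langle\nabla^k\Delta F,\nabla^kG\rangle-\langle\nabla^kF,\nabla^k\Delta G\rangle ,
\]
which is the recursion defining $\Gamma_k$. Induction on $k$ therefore gives (\ref{transfer}) in probability. It follows that
\[
\|\nabla^k\Delta^mG_f(0)\|^2-\Gamma_k(\cL^mf,\cL^mf)(Y_j)
\quad\text{and}\quad
\|\nabla^k\Delta^m(\Delta G_f-G_{\cL f})(0)\|
\]
tend to zero in probability. List these quantities for all $k,m$ and all $f$ in a basis of $\mathcal B$. For each $i$, once $j$ is large enough, there is positive probability that $Y_j$ lies within $1/i$ of $y$ while the first $i$ quantities are smaller than $1/i$ in modulus. Select such an outcome. Along the selected sequence every $G_f$ is bounded and $\Delta G_f\approx G_{\cL f}$. Repeating the induction for this sequence gives (\ref{transfer}) and (\ref{norms}), proving the lemma.

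One consequence of (\ref{norms}) will be used freely: $G_f$ is negligible if $f$ vanishes near $y$, and $\nabla G_f$ is negligible if $f$ is constant near $y$.

\section{Analyticity and the potential}

Suppose a fixed system has a mirror for every $d$. By Lemma 1 with $\epsilon=1$, Lemma 2 applies with $\cL=L$ and $Y_j=X(0)$, which has law $\pi$. Choose a configuration $y$ with distinct coordinates and a unit vector $h\in\R^N$, and set
\begin{equation}
\phi(t)=\log\psi^2(y+th).
\end{equation}
Take a test function $f$ equal to $h\cdot(x-y)$ near $y$, and let $\mathcal B$ be generated from it by products and $L$. Write $G=G_f$ and $A=\nabla^2G$.

Since $\Gamma_1(f,f)=1$ near $y$, differentiating (\ref{transfer}) twice gives
\begin{equation}
(\nabla G\cdot\nabla)A\approx-A^2 .
\end{equation}
This is the Riccati equation for the curvatures of parallel hypersurfaces, familiar from isoparametric geometry \cite{terng}. It implies
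\[
\nabla G\cdot\nabla\tr A^k\approx-k\tr A^{k+1},\qquad k\ge2 .
\]
All these traces are products in the sense of Section 4, since $\tr A^k=\langle A^{k-1},A\rangle$. Also $\tr A^2\approx G_{\Gamma_2(f,f)}$, and near $y$ we have $\Gamma_2(f,f)=-\partial_h^2\log\psi^2$. Finally, by (\ref{transfer}), $\nabla G\cdot\nabla$ acts on any $G_g$ as $\partial_h$ acts on $g$ near $y$. Induction on $k$ now gives
\begin{equation}
\tr A(0)^k\to\frac{(-1)^{k-1}}{(k-1)!}\,\phi^{(k)}(0),\qquad k\ge2 .
\end{equation}

Order the eigenvalues of $A(0)$ by decreasing modulus, padding with zeros. The $a$-th is $O(a^{-1/2})$, uniformly along the sequence. On a subsequence each has a real limit $\kappa_a$, and dominated convergence gives
\begin{equation}
\sum_a\kappa_a^2\le|\phi''(0)|,\qquad \phi^{(k)}(0)=(-1)^{k-1}(k-1)!\sum_a\kappa_a^k\quad(k\ge3).
\end{equation}
Hence $|\phi^{(k)}|\le(k-1)!\,|\phi''|^{k/2}$ at $t=0$. The same bound holds at every point of the line where no two particles coincide, so $\phi$ is analytic between collisions. Summing its Taylor series gives, near $t=0$,
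\begin{equation}
\phi'''(t)=2\sum_{\kappa_a\ne0}(t+1/\kappa_a)^{-3}.
\end{equation}

The factors $s(x_i-x_j)$ in $\psi$ contribute to $\phi'''$ a sum of the same kind, with poles at the collision times. These times form a discrete set. Thus on each interval between collisions, the third derivative of $U(y+th)$ agrees with a meromorphic function
\begin{equation}\label{poles}
\sum_\tau \frac{b_\tau}{(t-\tau)^{3}}
\end{equation}
whose poles $\tau$ are {\it real}. But $U$ is smooth on the whole line, collisions included. So the functions (\ref{poles}) for two adjacent intervals are regular at the common endpoint and have the same Taylor series there, which makes them identical. A single function (\ref{poles}) therefore represents the third derivative for all real $t$. It can have no real pole, so every $b_\tau$ is zero.

Since $y$ and $h$ were arbitrary, all third derivatives of $U$ vanish. On the line $U$ is quadratic, and on the ring periodicity makes it constant.

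\section{Clusters and Jordan algebras}

It remains to prove Theorem 2. If it fails, there is a sequence of systems with the same $\beta$ which have mirrors with $d_j\to\infty$ parameters. Passing to a subsequence, we may assume that $n=\min(N,4)$ is fixed, and $(n,\beta)$ is inadmissible. We shall obtain a contradiction by magnifying a cluster of $n$ levels, for which the limiting operator is
\begin{equation}
L_0=\sum_{i\le n}\partial_i^2+\beta\sum_{i<j\le n}\frac{\partial_i-\partial_j}{y_i-y_j}.
\end{equation}
For $k\ge0$ let $p_k$ be $\sum_{i\le n}y_i^k$ times a fixed symmetric cutoff, equal to one near $0$ and supported in $|y_i|\le2$. Let $\mathcal B$ be generated from the $p_k$ by products and $L_0$.

In a given system, fix distinct nonzero positions for the other $N-n$ particles. Let $\chi$, with $0\le\chi\le1$, be a cutoff in their coordinates, supported near these positions and equal to one on an open set $\Omega$. For small $\epsilon$ and $f\in\mathcal B$, let $f^\epsilon$ be the test function obtained by summing $f(x_1/\epsilon,\dots,x_n/\epsilon)\chi$ over the distinct permuted copies of this neighborhood. Let $O_\epsilon$ be the set of configurations with $n$ particles in $(-\epsilon,\epsilon)$ and the others in $\Omega$.

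In this neighborhood $\psi^2$ is $\prod_{i<j\le n}|x_i-x_j|^\beta$ times a smooth positive function. Choose $\Omega$ to carry at least half the weight of the support of $\chi$. Then three things hold as $\epsilon\to0$.
\begin{enumerate}
\item All the $f^\epsilon$ are supported in a set of measure at most $C(n,\beta)\,\pi(O_\epsilon)$.
\item Given $O_\epsilon$, the law of $Y=(x_1,\dots,x_n)/\epsilon$ tends to the normalized density $\prod|y_i-y_j|^\beta$ on $|y_i|<1$.
\item In the variables $y_i=x_i/\epsilon$ and $x_{n+1},\dots,x_N$, the difference $\epsilon^2L-L_0$ is $\epsilon$ times a differential operator whose coefficients and their derivatives stay bounded. So for each $k$ the functions
\[
(\epsilon^2L)^kf^\epsilon-(L_0^kf)^\epsilon\quad\text{and}\quad(\epsilon^2L)^k\left[\epsilon^2Lf^\epsilon-(L_0f)^\epsilon\right]
\]
are uniformly $O(\epsilon)$.
\end{enumerate}
For the $j$-th system, take $\epsilon$ so small that item 1 holds and the errors in items 2 and 3 are below $1/j$, for $k\le j$ and the first $j$ basis functions. This choice removes all dependence on $N$ and $U$.

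Now condition on $X(0)\in O_\epsilon$, and write $G_f$ for $G_{f^\epsilon}$. Conditioning multiplies the bounds of Lemma 1 by at most $1/\pi(O_\epsilon)$. By items 1 and 3, each $G_f$ is then bounded and $\Delta G_f\approx G_{L_0f}$, in probability.

The map $f\mapsto G_f$ is also multiplicative on germs. Indeed, $f^\epsilon g^\epsilon-(fg)^\epsilon$ vanishes on $O_\epsilon$, so its product with a test function that is positive exactly on $O_\epsilon$ is zero. The field of the latter function is positive at $w=0$, hence nearby, and so $G_fG_g=G_{fg}$ near $0$. By item 2, Lemma 2 applies with $\cL=L_0$ and $y=0$.

Next we extract a finite-dimensional space. Near $0$ the function $\Gamma_k(p_a,p_a)$ is a homogeneous polynomial of degree $2a-2k$. By (\ref{norms}), the Taylor coefficients of $G_{p_a}$ of degree less than $a$ tend to zero. Let $Q_a(w)$ be its Taylor term of degree $a$, so that $Q_0\to n$. Directly from the definitions, near $0$,
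\begin{gather*}
\Gamma_1(p_a,p_b)=ab\,p_{a+b-2}\qquad(a,b\ge1),\\
\Gamma_2(p_4,p_2)=2L_0p_4,\qquad L_0p_4=12p_2+2\beta\left[(2n-3)p_2+p_1^2\right].
\end{gather*}
Taking the leading Taylor terms in (\ref{transfer}) gives
\begin{align}
\nabla Q_a\cdot\nabla Q_b&=ab\,Q_{a+b-2}+o(1),\label{eik}\\
\tfrac12\langle\nabla^2Q_4,\nabla^2Q_2\rangle&=12Q_2+2\beta\left[(2n-3)Q_2+Q_1^2\right]+o(1),\label{lap}
\end{align}
where the errors are measured in the norm of the coefficient tensor.

Write $Q_2=\langle w,Bw\rangle$. Equation (\ref{eik}) with $a=b=2$ says that $\|B^2-B\|\to0$. If $\Pi$ projects on the eigenvectors of $B$ with eigenvalue above $\frac12$, then $\|B-\Pi\|\le2\|B^2-B\|\to0$. The rank $\|\Pi\|^2$ is {\it bounded}, because $\|B\|$ is. Equation (\ref{eik}) with $a=2$, combined with Euler's identity, gives
\[
\langle(1-\Pi)w,\nabla Q_b\rangle=o(1).
\]
The operator on the left multiplies the part of $Q_b$ of degree $r$ in $(1-\Pi)w$ by $r$, and these parts are orthogonal. Hence $Q_b(w)=Q_b(\Pi w)+o(1)$.

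On a subsequence we can identify the ranges of $\Pi$ with one finite-dimensional Euclidean space $J$, and make every $Q_b$ converge there. The limits satisfy $Q_0=n$, $Q_2=|w|^2$ and (\ref{eik}) exactly, while (\ref{lap}) becomes
\begin{equation}\label{lapJ}
\Delta_JQ_4=12Q_2+2\beta\left[(2n-3)Q_2+Q_1^2\right].
\end{equation}

We now show that $J$ is a Jordan algebra. Passing from a cubic form to an algebra in this way is a known device; it is used for the cubic eiconal equation by Tkachev \cite{tkachev}, and polynomial algebras closed under the Laplacian are studied by Mendes and Radeschi \cite{mr}. Define a commutative product by requiring $\langle xy,z\rangle$ to be the symmetric trilinear form of $Q_3$. Then every $M_w$ is symmetric. Put $v_k=\nabla Q_{k+1}/(k+1)$, so that (\ref{eik}) becomes
\begin{equation}\label{vk}
\langle v_a,v_b\rangle=Q_{a+b},\qquad v_1=w,\qquad v_2=w^2 .
\end{equation}
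The constant vector $e=v_0$ satisfies $\langle e,w^2\rangle=|w|^2$, and polarizing shows that it is a unit.

Write $w^3=ww^2$, $\alpha=ww^3$ and $\gamma=w^2w^2$. The derivative of $w^3$ is the symmetric operator $M_{w^2}+2M_w^2$. Taking the gradients of $Q_4=|w^2|^2$ and then of $Q_5=\langle w^2,w^3\rangle$ gives
\[
v_3=w^3,\qquad 5v_4=4\alpha+\gamma .
\]
Now $Q_6=|w^3|^2=\langle w^2,v_4\rangle$. Since $\langle w^2,\alpha\rangle=|w^3|^2$, it follows that $Q_6=\langle w^2,\gamma\rangle=Q_3(w^2)$. The gradients of $Q_3(w^2)$ and of $|w^3|^2$ give
\[
v_5=w\gamma,\qquad 3v_5=w^2w^3+2w\alpha ,
\]
and so $Q_7=\langle w^2,v_5\rangle=\langle w^3,\gamma\rangle$. With $\rho=\langle w^3,w^2w^3\rangle$, equation (\ref{vk}) provides four expressions for $Q_8$:
\begin{align*}
Q_8&=\langle w^3,v_5\rangle=\langle\alpha,\gamma\rangle,\\
3Q_8&=\langle w^3,3v_5\rangle=\rho+2|\alpha|^2,\\
7Q_8&=\langle w^2,\nabla Q_7\rangle=|\gamma|^2+2\langle\alpha,\gamma\rangle+4\rho,\\
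25Q_8&=|5v_4|^2=16|\alpha|^2+8\langle\alpha,\gamma\rangle+|\gamma|^2 .
\end{align*}
Eliminating $\rho$ leaves $8|\alpha|^2-|\gamma|^2=7Q_8$ and $16|\alpha|^2+|\gamma|^2=17Q_8$. Thus $|\alpha|^2=|\gamma|^2=\langle\alpha,\gamma\rangle$, which means that $\alpha=\gamma$. Differentiating this identity gives
\begin{equation}
4M_{w^2}M_w=M_{w^3}+M_wM_{w^2}+2M_w^3 .
\end{equation}
Subtracting the transpose leaves $5[M_{w^2},M_w]=0$. So $J$ is a Euclidean Jordan algebra.

To identify it, take a frame $c_1,\dots,c_r$ and set $m_i=|c_i|^2>0$ and $\beta_{ij}=\dim J_{ij}$. Then $\sum m_i=|e|^2=n$. At $w=\sum y_ic_i$ we have $Q_1=\sum m_iy_i$ and $Q_2=\sum m_iy_i^2$, while (\ref{peirce}) gives
\begin{equation}
\Delta_JQ_4=4\tr(M_{w^2}+2M_w^2)=12\sum_iy_i^2+4\sum_{i<j}\beta_{ij}(y_i^2+y_iy_j+y_j^2).
\end{equation}
Compare this with (\ref{lapJ}). The coefficients of $y_iy_j$ give $\beta_{ij}=\beta m_im_j$. Those of $y_i^2$ then give
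\[
12+4\beta m_i(n-m_i)=12m_i+2\beta(2n-3)m_i+2\beta m_i^2 ,
\]
that is, $(1-m_i)(12+6\beta m_i)=0$. Hence every $m_i=1$, $r=n$, and every $\beta_{ij}=\beta$. The algebra is simple, and the classification quoted in Section 3 makes $(n,\beta)$ admissible. This contradiction proves Theorem 2, and with Sections 3 and 5 it completes the proof of Theorem 1.

Finally, the limits of these results should be stated. The argument uses compactness, so it gives no numerical value for $d_0(\beta)$, and it does not exclude mirrors with only a few parameters at other couplings. It concerns exact agreement at finite $N$; although $d_0(\beta)$ does not grow with $N$, I have not treated families that reproduce the correlations only in the limit $N\to\infty$. Within this setting, a quantum gas that describes the response of a random spectrum to arbitrarily many perturbations must be the integrable inverse-square gas, and with four or more particles it must belong to one of Dyson's three classes.

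\begin{thebibliography}{99}
\bibitem{cs} F. Calogero, J. Math. Phys. {\bf 12}, 419 (1971); B. Sutherland, Phys. Rev. A {\bf 4}, 2019 (1971) and {\bf 5}, 1372 (1972).
\bibitem{fowler} M. Fowler, {\it Quantum Integrable Systems in One Dimension} (1993; arXiv, January 1994).
\bibitem{sla} B. D. Simons, P. A. Lee and B. L. Altshuler, Phys. Rev. Lett. {\bf 70}, 4122 (1993).
\bibitem{ns} O. Narayan and B. S. Shastry, Phys. Rev. Lett. {\bf 71}, 2106 (1993), cond-mat/9306029.
\bibitem{dyson} F. J. Dyson, J. Math. Phys. {\bf 3}, 1191 and 1199 (1962).
\bibitem{br} C. W. J. Beenakker and B. Rejaei, Physica A {\bf 203}, 61 (1994), cond-mat/9310068.
\bibitem{ha} Z. N. C. Ha, Phys. Rev. Lett. {\bf 73}, 1574 (1994).
\bibitem{de} I. Dumitriu and A. Edelman, J. Math. Phys. {\bf 43}, 5830 (2002).
\bibitem{ag} R. Allez and A. Guionnet, Electron. J. Probab. {\bf 18}, no. 62 (2013).
\bibitem{hp} D. Holcomb and E. Paquette, {\it Tridiagonal models for Dyson Brownian motion}, arXiv:1707.02700.
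\bibitem{him} C.-P. Huang, D. Inauen and G. Menon, {\it Motion by mean curvature and Dyson Brownian motion}, arXiv:2210.11347.
\bibitem{mundo} J. Mundo, {\it A geometric construction of the radial Dunkl and Heckman--Opdam processes}, arXiv:2611.10190.
\bibitem{bz} D. Bakry and M. Zani, {\it Random symmetric matrices on Clifford algebras}, arXiv:1312.6291.
\bibitem{li} S. Li, {\it Dyson processes on the octonion algebra}, arXiv:1504.00403.
\bibitem{terng} C.-L. Terng, J. Differential Geom. {\bf 21}, 79 (1985).
\bibitem{thorbergsson} G. Thorbergsson, Ann. of Math. {\bf 133}, 429 (1991).
\bibitem{jnw} P. Jordan, J. von Neumann and E. Wigner, Ann. of Math. {\bf 35}, 29 (1934).
\bibitem{fk} J. Faraut and A. Kor\'anyi, {\it Analysis on Symmetric Cones} (Oxford, 1994).
\bibitem{op} M. A. Olshanetsky and A. M. Perelomov, Phys. Rep. {\bf 94}, 313 (1983).
\bibitem{schoenberg} I. J. Schoenberg, Ann. of Math. {\bf 39}, 811 (1938).
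\bibitem{be} D. Bakry and M. \'Emery, Lecture Notes in Math. {\bf 1123}, 177 (1985).
\bibitem{tkachev} V. G. Tkachev, {\it A Jordan algebra approach to the cubic eiconal equation}, arXiv:1211.7223.
\bibitem{mr} R. A. E. Mendes and M. Radeschi, {\it Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, arXiv:1908.05796.
\end{thebibliography}

\end{document}
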